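# Supercongruences modulo $p^{3r}$ for sums of Motzkin numbers and central trinomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-C. Liu determined the sums of $M_k^2$, $kM_k^2$ and $T_kM_k$ over $0\le k<p$ modulo $p^2$. We determine them modulo $p^3$. More generally, we prove congruences modulo $p^{3r}$ for the sums over $0\le k<N$, for every positive multiple $N$ of $p^r$. These are deduced from an exact $p$-adic identity with a free parameter.

## 1. Introduction

Let
$$M_n=\sum_j\binom n{2j}\binom{2j}j\frac1{j+1},\qquad T_n=\sum_j\binom n{2j}\binom{2j}j$$
be the Motzkin numbers and the central trinomial coefficients. Throughout, $p\ge5$ is a prime, $\chi=\left(\frac p3\right)$, and $B=B_{p-2}(1/3)$, where $B_m(x)$ is the Bernoulli polynomial.

### Known results

Confirming conjectures of Z.-W. Sun [8], Liu [5] proved that, modulo $p^2$,
$$\sum_{k=0}^{p-1}M_k^2\equiv\chi(2-6p),\qquad \sum_{k=0}^{p-1}kM_k^2\equiv\chi(9p-1),\qquad \sum_{k=0}^{p-1}T_kM_k\equiv\frac43\chi+\frac p6(1-9\chi).\tag{1.1}$$
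Earlier, Sun [9] had shown that $\sum_{k<p}(2k+1)M_k^2\equiv12p\chi\pmod{p^2}$. To my knowledge, (1.1) is the best previous result for these three sums.

For individual terms, Cao and Sun [1] proved $T_{p-1}\equiv\chi3^{p-1}\pmod{p^2}$. Pan and Sun [6] proved
$$T_{pn}\equiv T_n+\tfrac16\chi B\,(pn)^2\,T_{n-1}\pmod{p^{2r+1}},\qquad r=v_p(pn).\tag{1.2}$$

### New results

Put
$$E_n=\sum_{k=0}^{n-1}T_k(T_k+T_{k+1}),\qquad \lambda=\lim_{j\to\infty}\sum_{\substack{0<k<p^j\\ p\nmid k}}\left(\frac k3\right)\frac1{k^2}\in\mathbb Z_p .$$
We show in §6.3 that the limit exists, that the $j$-th sum is congruent to $\lambda$ modulo $p^j$, and that $\lambda\equiv B/6\pmod p$.

**Theorem 1.** *Let $n\ge1$, $N=pn$ and $r=v_p(N)$. Put $x=T_n$ and $z=\chi\,3^{N-n+1}T_{n-1}$. Then, modulo $p^{3r}$,*
$$\begin{aligned}
\sum_{k=0}^{N-1}M_k^2&\equiv\chi E_n+\frac{x^2-1}2-2Nxz+\frac34N^2(x+z)^2+\frac{\lambda N^2}6(3z^2+2xz-3x^2),\\
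\sum_{k=0}^{N-1}kM_k^2&\equiv-\frac{\chi E_n}2-\frac{3(x^2-1)}4+3Nxz-\frac54N^2(x+z)^2-\frac{\lambda N^2}4(z^2+2xz-x^2),\\
\sum_{k=0}^{N-1}T_kM_k&\equiv\frac{2\chi E_n}3+\frac N6x(x-3z)+\frac{N^2}6z(x+z)+\frac{\lambda N^2}3(z^2-x^2).
\end{aligned}$$

For $n=1$ we have $x=1$, $z=\chi3^p$ and $E_1=2$. This gives the following refinement of (1.1).

**Corollary 2.** *Modulo $p^3$,*
$$\begin{aligned}
\sum_{k=0}^{p-1}M_k^2&\equiv2\chi(1-3^pp)+\frac32(5+3\chi)p^2+\frac{4+\chi}6p^2B,\\
\sum_{k=0}^{p-1}kM_k^2&\equiv\chi(3^{p+1}p-1)-\frac52(5+3\chi)p^2-\frac{4+3\chi}{12}p^2B,\\
\sum_{k=0}^{p-1}T_kM_k&\equiv\frac43\chi+\frac p6(1-3^{p+1}\chi)+\frac{3+\chi}2p^2+\frac49p^2B.
\end{aligned}$$

We deduce Theorem 1 from the next result. Its first congruence raises the modulus in (1.2) from $p^{2r+1}$ to $p^{3r}$.

**Theorem 3.** *With $n,N,r$ as above, modulo $p^{3r}$,*
$$\begin{aligned}
T_N&\equiv T_n+\chi\lambda N^2T_{n-1},\\
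T_{N-1}&\equiv\chi3^{N-n}T_{n-1}-\tfrac13\lambda N^2T_n,\\
E_N&\equiv\chi E_n+\tfrac12\lambda N^2\left(9T_{n-1}^2-T_n^2\right).
\end{aligned}$$

To prove Theorem 3, we deform $T_n$ and $E_n$ to polynomials satisfying a differential system that is linear in $n$ (§3). We construct a Frobenius matrix for this system that depends analytically on $n$ (§4), an idea taken from Dwork's "Boyarsky principle" [3]. We identify the matrix by Coleman integration [2], which gives an exact identity (Theorem 8). Its expansion to second order is computed in §6.

## 2. Theorem 3 implies Theorem 1

Put
$$U_k=\frac{T_{k+1}-T_k}2,\qquad R_k=T_k-U_k,\qquad J_k=3R_kU_k-2kR_k^2 .$$
Pascal's rule gives $U_{k+1}=(k+1)M_k$. The classical recurrence $(k+1)T_{k+1}=(2k+1)T_k+3kT_{k-1}$ reads
$$2(k+1)U_k=k(T_k+3T_{k-1}).\tag{2.1}$$
Together these give
$$(k+2)M_k=2T_k+U_k=3U_k+2R_k=3T_k-R_k,\qquad R_{k+1}=M_k-R_k .$$
Consequently $J_k=R_k\big((k+2)M_k-2(k+1)R_k\big)$ and $J_{k+1}=(k+1)(M_k-R_k)(M_k+2R_k)$. Hence
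$$\begin{aligned}
J_{k+1}-J_k&=(k+1)M_k^2-M_kR_k=(2k+3)M_k^2-3T_kM_k,\\
R_{k+1}^2-R_k^2&=M_k^2-2M_kR_k,\\
U_{k+1}^2-U_k^2+(2k+3)M_k^2&=(2T_k+U_k)^2-U_k^2=2T_k(T_k+T_{k+1}).
\end{aligned}$$
Sum over $0\le k<N$, using $U_0=J_0=0$ and $R_0=1$. This yields the exact identities
$$\begin{aligned}
\sum(2k+3)M_k^2&=2E_N-U_N^2,\\
\sum(2k+1)M_k^2&=1+2J_N-R_N^2,\\
3\sum T_kM_k&=2E_N-U_N^2-J_N.
\end{aligned}\tag{2.2}$$

Now work modulo $p^{3r}$. Since $3^{N-n}\equiv1\pmod{p^r}$, Theorem 3 says that
$$T_N\equiv x+\tfrac13\lambda N^2z,\qquad 3T_{N-1}\equiv z-\lambda N^2x,\qquad 2E_N\equiv2\chi E_n+\lambda N^2(z^2-x^2).$$
By (2.1), $U_N\equiv\frac12N(1-N)(x+z)$. Therefore
$$\begin{aligned}
U_N^2&\equiv\tfrac14N^2(x+z)^2,\\
R_N^2&\equiv x^2-Nx(x+z)+\tfrac14N^2(x+z)(5x+z)+\tfrac23\lambda N^2xz,\\
J_N&\equiv\tfrac12Nx(3z-x)-\tfrac14N^2(x+z)(x+3z).
\end{aligned}$$
The last identity of (2.2) now gives the third congruence of Theorem 1. The other two identities become
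$$\begin{aligned}
\sum(2k+3)M_k^2&\equiv2\chi E_n-\tfrac14N^2(x+z)^2+\lambda N^2(z^2-x^2),\\
\sum(2k+1)M_k^2&\equiv1-x^2+4Nxz-\tfrac74N^2(x+z)^2-\tfrac23\lambda N^2xz .
\end{aligned}$$
Solving for $\sum M_k^2$ and $\sum kM_k^2$ gives the rest of Theorem 1. ∎

## 3. A polynomial deformation

Let $a_k=4^{-k}\binom{2k}k$ for $k\ge0$ and $a_k=0$ for $k<0$. Then $2ka_k=(2k-1)a_{k-1}$ for all $k\in\mathbb Z$. Define
$$P_n(s)=\sum_ia_ia_{n-i}s^{2i},\qquad Q_n(s)=sP_{n-1}(s),$$
$$Z_n(s_1,s_2)=\sum_{k=0}^{n-1}\big(P_k(s_1)-P_{k+1}(s_1)\big)\,s_2P_k(s_2),\qquad Z_n(s)=Z_n(s,s).$$
We have $\sum P_nX^n=((1-X)(1-s^2X))^{-1/2}$ and $\sum T_nX^n=(1-2X-3X^2)^{-1/2}$. So if $s_0^2=-3$, then
$$P_n(s_0)=(-1)^nT_n,\qquad Q_n(s_0)=(-1)^{n-1}s_0T_{n-1},\qquad Z_n(s_0)=s_0E_n.\tag{3.1}$$

Put $h(m)=a_{\lfloor m/2\rfloor}$ and $u_n(m)=h(m)h(2n-m)$. Then $P_n$ and $Q_n$ are the even and odd parts of $\sum_mu_n(m)s^m$. For all integers $m$,
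$$\begin{aligned}(m+1)u_n(m+1)&=m\,u_n(m)&&(m\text{ odd}),\\ (2n-m-1)u_n(m+1)&=(2n-m)u_n(m)&&(m\text{ even}).\end{aligned}\tag{3.2}$$
Write $\theta=s\,d/ds$ and $\theta_i=s_i\,\partial/\partial s_i$. Then (3.2) says that $\theta P_n=s\,\theta Q_n$ and $(2n-\theta)Q_n=s(2n-\theta)P_n$. Equivalently,
$$\theta P_n=\frac{2ns(Q_n-sP_n)}{1-s^2},\qquad\theta Q_n=\frac{2n(Q_n-sP_n)}{1-s^2}.\tag{3.3}$$

**Lemma 4.** *We have*
$$Z_n(s_1,s_2)=\sum_{l\text{ even},\ m\text{ odd}}u_n(l)u_n(m)\frac{2n-m}{m-l}\,s_1^ls_2^m,\tag{3.4}$$
$$(\theta_2-\theta_1)Z_n=P_n(s_1)\,(2n-\theta_2)Q_n(s_2),\tag{3.5}$$
$$(1-s_1^2s_2^2)\,\theta_1Z_n=2n\big(s_1^2s_2^2P_n(s_1)Q_n(s_2)-s_1s_2Q_n(s_1)P_n(s_2)\big).\tag{3.6}$$

*Proof.* Both sides of (3.4) vanish for $n=0$. Write $l=2i$, $m=2j+1$, $b=n-i$ and $c=n-j$. When $n$ increases by $1$, the coefficient on the right increases by
$$a_ia_ja_c\,\frac{(2c+1)a_{b+1}-2ca_b}{2b-2c+1}=a_ia_ja_c(a_b-a_{b+1}).$$
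This is also the increase on the left, so (3.4) holds. Identity (3.5) follows at once.

For $l\not\equiv m\pmod 2$, put
$$e(l,m)=u_n(l)u_n(m)\frac{l(2n-m)}{m-l},\qquad e'(l,m)=u_n(l)u_n(m)\frac{m(2n-l)}{m-l},$$
so that $e'(l,m)-e(l,m)=2n\,u_n(l)u_n(m)$. For $l$ even and $m$ odd, (3.2) gives $e(l,m)=e(l-1,m-1)$ and $e'(l-1,m-1)=e'(l-2,m-2)$. Hence
$$e(l,m)-e(l-2,m-2)=2n\big(u_n(l-2)u_n(m-2)-u_n(l-1)u_n(m-1)\big),$$
which is (3.6). ∎

Let $\log$ be the $p$-adic logarithm with $\log p=0$. Put
$$w=\frac{1-s}{1+s},\quad\xi=\log w,\quad\alpha=\log\frac{1-s^2}4,\quad\beta=\log\frac{1-s^2}{4s^2},\quad\gamma=\log\frac{1-s^2}{(1+s^2)^2}.$$
On the diagonal $s_1=s_2=s$, equations (3.3), (3.5) and (3.6) give
$$\begin{aligned}dP_n&=n(P_n\,d\alpha-Q_n\,d\xi),\\ dQ_n&=n(P_n\,d\xi-Q_n\,d\beta),\\ dZ_n&=n(P_nQ_n\,d\gamma-P_n^2\,d\xi).\end{aligned}\tag{3.7}$$

From now on, $V_n(s)$ denotes either of the column vectors
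$$(P_n,Q_n)^{\mathsf T}\qquad\text{or}\qquad(Z_n,P_n^2,P_nQ_n,Q_n^2)^{\mathsf T}.$$
Correspondingly, $D(c)$ denotes $\operatorname{diag}(c,c^{-1})$ or $\operatorname{diag}(1,c^2,1,c^{-2})$. By (3.7),
$$\theta V_n=nA(s)V_n,$$
where $A$ is a matrix over $\mathbb Z[s,(1-s^4)^{-1}]$ that does not depend on $n$.

## 4. The Frobenius matrix

Let $\mathcal R$ and $\mathcal R_2$ be the $p$-adic completions of
$$\mathbb Z_p[s,(1-s^4)^{-1}]\qquad\text{and}\qquad\mathbb Z_p\big[s_1,s_2,\big((1-s_1^2)(1-s_2^2)(1-s_1^2s_2^2)\big)^{-1}\big].$$

Call a power series over a $p$-adically complete ring **admissible** if its coefficients tend to $0$ and each coefficient of total degree $k$ is divisible by $p^{\min(k,3)}$.

Admissible series are closed under sums, products and homogeneous linear substitutions over $\mathbb Z_p$. The series $1/(k+px)$ is admissible when $p\nmid k$. If $f$ is admissible and $f(0)=0$, then $e^f$ is admissible, because $j!$ is a unit for $j\le4$ and $j-v_p(j!)\ge3$ for $j\ge5$.

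We will use the following consequence of the definition:
$$f(\varepsilon)\text{ admissible and }f(\varepsilon)=O(\varepsilon^3)\quad\Longrightarrow\quad f(n)\equiv0\pmod{(pn)^3}.\tag{4.1}$$

For admissible $f$ over $\mathbb Z_p$, the operator $f(n,\theta_1,\theta_2)$ acts on polynomials by multiplying $s_1^ls_2^m$ by $f(n,l,m)$.

**Lemma 5.** *Let $F_n$ $(n\ge1)$ be vectors over $\mathbb Z_p[s_1,s_2]$ with $\theta_iF_n=nA_iF_n$. Suppose that $A_1,A_2$ are matrices over $\mathcal R_2$, independent of $n$ and diagonal at the origin. For each admissible $f$ over $\mathbb Z_p$, there is an admissible matrix series $C_f(\varepsilon)$ over $\mathcal R_2$ such that*
$$f(n,\theta_1,\theta_2)F_n=C_f(n)F_n,\qquad C_f(0)=f(0,0,0)\,I .$$
*Its value at $s_1=s_2=0$ is $f(\varepsilon,\varepsilon A_1(0),\varepsilon A_2(0))$. The same holds in one variable over $\mathcal R$.*

*Proof.* For a monomial, start from $C=I$. Apply $C\mapsto\varepsilon C$ for each factor $n$, and $C\mapsto\theta_iC+\varepsilon CA_i$ for each factor $\theta_i$. A monomial of degree $d\ge1$ gives a polynomial in $\varepsilon$ over $\mathcal R_2$, of degree at most $d$ and with no constant term. Now sum over the monomials of $f$. Only those of degree at least $k$ contribute to $\varepsilon^k$, so the sum is admissible. The value at the origin is as stated because $\theta_iC$ vanishes there. ∎

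**Lemma 6.** *There is a series $g(x)$ over $\mathbb Z_p$ with $g(0)=1$ such that $\log g$ is odd and admissible, $\log g(x)=-(p-1)x\log2+O(x^3)$, and*
$$u_{pn}(pm)=u_n(m)\big(g(m)g(2n-m)\big)^{(-1)^m}\qquad(0\le m\le2n).$$

*Proof.* For $x\in p\mathbb Z_p$, Morita's gamma function satisfies $\Gamma_p(x)\equiv1\pmod p$ and
$$\log\Gamma_p(x)=b_0x-\sum_{k\ge1}\frac{b_kx^{2k+1}}{2k(2k+1)},\qquad b_1\in\mathbb Z_p,\quad pb_k\in\mathbb Z_p$$
(see [7, Ch. 7, §1]). Hence the logarithm of
$$g(x)=(2^{p-1})^{-x}\,\Gamma_p(px)/\Gamma_p(px/2)^2$$
has the stated properties.

Put $\tilde g(m)=h(pm)/h(m)$ for $m\ge0$. Since $\binom{2pi}{pi}/\binom{2i}i=\Gamma_p(2pi)/\Gamma_p(pi)^2$, we have $\tilde g(m)=g(m)$ for even $m$.

The ratio $h(m+2)/h(m)$ is $(m+1)/(m+2)$ for even $m$ and $m/(m+1)$ for odd $m$. Therefore
$$\frac{\tilde g(m+2)}{\tilde g(m)}=\rho(m+1)^{(-1)^m},\qquad\rho(y)=\prod_{j=1}^{p-1}(p^2y^2-j^2)^{(-1)^j}.$$
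By continuity, $g(x+2)=\rho(x+1)g(x)$ on all of $\mathbb Z_p$. So $\tilde g(m)g(m)$ is constant for odd $m$. Taking $x=-1$ gives $g(1)^2=\rho(0)=\tilde g(1)^{-2}$, so the constant is $\pm1$. This sign cancels in the product $\tilde g(m)\tilde g(2n-m)$. ∎

**Proposition 7.** *There is an admissible matrix series $\Phi(\varepsilon,s)=I+\sum_{k\ge1}\Phi_k(s)\varepsilon^k$ over $\mathcal R$ such that*

1. *$V_{pn}(s)=\Phi(n,s)V_n(s^p)$ for all $n\ge1$;*
2. *$\Phi(\varepsilon,0)=D(g(2\varepsilon))$;*
3. *$\theta\Phi=p\varepsilon\big(A(s)\Phi-\Phi A(s^p)\big)$.*

*Proof.* Let $N=pn$ and $0\le\mu<p$. Start from Lemma 6 and apply (3.2) $\mu$ times. The denominators that occur are congruent to $\pm1,\dots,\pm\mu$ modulo $p$. Thus
$$u_N(pm+\mu)=u_n(m)\,G_{\delta,\mu}(n,m),\qquad\delta=m\bmod2,\tag{4.2}$$
with $G_{\delta,\mu}$ admissible. For $\mu\ge1$, the first of these steps shows that $G_{0,\mu}$ is $p(2n-m)$ times an admissible series, and that $G_{1,\mu}$ is $pm$ times an admissible series.

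*The vector $(P,Q)$.* By (4.2),
$$P_N(s)+Q_N(s)=\sum_{\mu=0}^{p-1}s^\mu\,\big[G_{0,\mu}(n,\theta)P_n+G_{1,\mu}(n,\theta)Q_n\big](s^p).$$
Separate the even and odd parts and apply Lemma 5. The substitution $s\mapsto s^p$ preserves $\mathcal R$, so we obtain an admissible $\Phi$ satisfying (1).

At $\varepsilon=0$, and also at $s=0$, only $\mu=0$ contributes. Hence $\Phi(0,s)=I$. Since $A(0)=\operatorname{diag}(0,2)$, we also get
$$\Phi(\varepsilon,0)=\operatorname{diag}\big(G_{0,0}(\varepsilon,0),\,G_{1,0}(\varepsilon,2\varepsilon)\big)=D(g(2\varepsilon)).$$

*The vector $(Z,P^2,PQ,Q^2)$.* The last three rows of $\Phi$ come from the previous case by multiplication. For the first row, let $F_n$ consist of $Z_n(s_1,s_2)$ and the four products of $P_n(s_1)$ or $Q_n(s_1)$ with $P_n(s_2)$ or $Q_n(s_2)$. By (3.3), (3.5) and (3.6), Lemma 5 applies to $F_n$, and the $Z$-rows of $A_1(0)$ and $A_2(0)$ vanish.

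In (3.4) for $Z_N$, write the even index as $pl+\kappa$ and the odd index as $pm+\mu$, with $0\le\kappa,\mu<p$. This gives
$$Z_N(s_1,s_2)=\sum_{\kappa,\mu}s_1^\kappa s_2^\mu\,H_{\kappa\mu}(s_1^p,s_2^p).$$
The pair $(\kappa,\mu)$ fixes the parities of $l$ and $m$. We apply (4.2) in three cases.

- If $\kappa=\mu=0$, then $H_{00}=G_{0,0}(n,\theta_1)G_{1,0}(n,\theta_2)Z_n$.
- If $\kappa\ne\mu$, the denominator $p(m-l)+\mu-\kappa$ has an admissible inverse. So $H_{\kappa\mu}$ is obtained by applying an admissible operator with no constant term to one of the four products.
- If $\kappa=\mu\ne0$, let $l'$ be the even one and $m'$ the odd one of $l,m$. The coefficient is an admissible series in $n,l',m'$ times
$$u_n(l')u_n(m')\frac{p(2n-l')\cdot pm'}{p(m'-l')}=pm'\,u_n(l')u_n(m')\Big(\frac{2n-m'}{m'-l'}+1\Big).$$
So, up to interchanging the variables, $H_{\kappa\mu}$ is obtained by applying an admissible operator to $p\theta_2\big(Z_n+P_n(s_1)Q_n(s_2)\big)$.

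Apply Lemma 5 to each $H_{\kappa\mu}$ and substitute $(s^p,s^p)$ for its arguments. This substitution maps $\mathcal R_2$ to $\mathcal R$, and we obtain the first row of $\Phi$. At $\varepsilon=0$, and also at $s=0$, only $H_{00}$ contributes. In both cases the row is $(1,0,0,0)$, because $G_{0,0}(\varepsilon,0)G_{1,0}(\varepsilon,0)=1$. This proves (1) and (2).

*Proof of (3).* Let $\Xi(\varepsilon,s)$ be the difference of the two sides. Differentiating (1) gives $\Xi(n,s)V_n(s^p)=0$ for all $n\ge1$.

Suppose $\Xi\neq0$. Write its first nonzero coefficient in $\varepsilon$ as $p^a\Xi'$ with $\Xi'\not\equiv0\pmod p$. Taking $n=p^j$ with $j>a$ gives $\Xi'(s)V_{p^j}(s^p)\equiv0\pmod p$. By (1), $V_{p^j}(s^p)\equiv V_1(s^{p^{j+1}})\pmod p$.

So $\Xi'(s)V_1(X)$, viewed over $\mathbb F_p(s)[X]$, has infinitely many zeros and must vanish. But
$$P_1(X)=\tfrac12(1+X^2),\qquad Q_1(X)=X,\qquad Z_1(X)=\tfrac12X(1-X^2),$$
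so in both cases the entries of $V_1(X)$ are linearly independent over $\mathbb F_p(s)$. This contradicts $\Xi'\not\equiv0\pmod p$. ∎

## 5. An exact identity

We use Coleman functions on $\mathcal Y=\mathbb P^1\setminus\{0,\pm1,\pm\sqrt{-1},\infty\}$. They have the following standard properties (see [2] and the review in [4, §2.1]).

- They form an algebra containing the overconvergent functions. On this algebra $\theta$ is surjective, and its kernel consists of the constants.
- They are analytic on each residue disc of $\mathcal Y$. Near the boundary of the disc $|s|<1$ they are polynomials in $\log s$ with Laurent series as coefficients.
- They are preserved by the Frobenius lift $s\mapsto s^p$, and they pull back along morphisms of curves with good reduction.

Let $\operatorname{CT}$ denote the coefficient of $s^0(\log s)^0$ in the expansion at $0$. Let $c(\varepsilon)\in1+\varepsilon\mathbb Q_p[[\varepsilon]]$ be the unique series with $c(p\varepsilon)=g(2\varepsilon)c(\varepsilon)$. By Lemma 6,
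$$c(\varepsilon)=e^{-\varepsilon\log4}+O(\varepsilon^3).$$
By repeated integration, there is a unique formal series $\Pi(\varepsilon,s)=I+\sum_{k\ge1}\Pi_k(s)\varepsilon^k$ of matrices of Coleman functions such that
$$\theta\Pi=\varepsilon A\Pi,\qquad\operatorname{CT}\Pi=D(c(\varepsilon)).\tag{5.1}$$
Since $A$ is analytic on $|s|<1$, the expansions of the $\Pi_k$ at $0$ contain no negative powers of $s$. On such expansions $\operatorname{CT}$ is multiplicative and invariant under $s\mapsto s^p$.

**Theorem 8.** *Let $t\in\mathbb Z_p$ with $p\nmid t(1-t^2)$. Let $s_0^2=t$ and $\eta=\left(\frac tp\right)$. Then*
$$\Lambda(\varepsilon)=\Pi(p\varepsilon,s_0)\,\Pi(\varepsilon,\eta s_0)^{-1}$$
*is admissible over $\mathbb Z_p[s_0]$, and for every $n\ge1$,*
$$V_{pn}(s_0)=\Lambda(n)\,V_n(\eta s_0).$$

*Proof.* An element of $\mathcal R$ whose derivative is overconvergent is itself overconvergent. Indeed, termwise integration of a Mittag-Leffler expansion preserves exponential decay of its coefficients. By Proposition 7(3) and induction, every $\Phi_k$ is therefore overconvergent.

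So the coefficients of $\Psi=\Phi(\varepsilon,s)\Pi(\varepsilon,s^p)$ are Coleman functions. Proposition 7 gives $\theta\Psi=p\varepsilon A\Psi$ and $\operatorname{CT}\Psi=D(c(p\varepsilon))$. By uniqueness in (5.1),
$$\Phi(\varepsilon,s)\,\Pi(\varepsilon,s^p)=\Pi(p\varepsilon,s).\tag{5.2}$$

By Euler's criterion, $s_0^p=\eta s_0e^y$ with $y\in p\mathbb Z_p$. Apply Lemma 5 to the admissible operator $e^{y\theta}$ and evaluate at $\eta s_0$. This gives an admissible $\Theta(\varepsilon)$ with
$$V_n(s_0^p)=\Theta(n)V_n(\eta s_0).$$
The construction of $\Theta$ uses only the differential system, and each $\Pi_k$ is analytic on the residue disc of $\eta s_0$. So Taylor's formula also gives $\Pi(\varepsilon,s_0^p)=\Theta(\varepsilon)\Pi(\varepsilon,\eta s_0)$.

With (5.2) we obtain $\Lambda(\varepsilon)=\Phi(\varepsilon,s_0)\Theta(\varepsilon)$. This product is admissible, and the identity for $V_{pn}(s_0)$ follows from Proposition 7(1). ∎

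## 6. Proof of Theorem 3

We use the following properties of Coleman's dilogarithm [2, §VI]:
$$d\operatorname{Li}_2(v)=-\log(1-v)\,d\log v,\qquad \operatorname{Li}_2(v)+\operatorname{Li}_2(1/v)=-\tfrac12\log^2v,$$
$$\operatorname{Li}_2(v)+\operatorname{Li}_2(1-v)=-\log v\,\log(1-v),\qquad\operatorname{Li}_2(v^2)=2\operatorname{Li}_2(v)+2\operatorname{Li}_2(-v).$$
Moreover, $\operatorname{Li}_2^*(v)=\operatorname{Li}_2(v)-p^{-2}\operatorname{Li}_2(v^p)$ is rigid analytic on $|v-1|>p^{-1/(p-1)}$, and equals $\sum_{p\nmid k}v^k/k^2$ for $|v|<1$.

### 6.1. The matrix $\Pi$ to second order

Put $\mathcal D(v)=\operatorname{Li}_2(v)+\frac14\log^2v$. Then
$$\mathcal D(1/v)=-\mathcal D(v),\qquad 2\,d\mathcal D(v)=\log\frac v{(1-v)^2}\,d\log v .$$
In terms of $w$,
$$\alpha=\log\frac w{(1+w)^2},\qquad\beta=\log\frac w{(1-w)^2},\qquad\gamma=\log\frac{w^2}{(1+w^2)^2}-\alpha .$$
Hence the Coleman functions
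$$I_\alpha=2\mathcal D(-w),\qquad I_\beta=2\mathcal D(w),\qquad I_\gamma=\mathcal D(-w^2)-2\mathcal D(-w)$$
have differentials $\alpha\,d\xi$, $\beta\,d\xi$ and $\gamma\,d\xi$. Also,
$$K=\xi^2+\gamma\log(s^2)+\operatorname{Li}_2(s^2)-2\operatorname{Li}_2(-s^2)$$
satisfies $dK=2\xi\,d\xi+(\alpha-\beta)\,d\gamma$.

Let $X,Y,W$ be independent of $s$. By uniqueness in (5.1), the two matrices $\Pi$ send $(X,Y)^{\mathsf T}$ and $(W,X^2,XY,Y^2)^{\mathsf T}$ to vectors of the form $(\mathsf P,\mathsf Q)^{\mathsf T}$ and $(\mathsf Z,\mathsf P^2,\mathsf{PQ},\mathsf Q^2)^{\mathsf T}$. We claim that, modulo $\varepsilon^3$,
$$\begin{aligned}
\mathsf P&=X+\varepsilon(\alpha X-\xi Y)+\varepsilon^2\Big(\tfrac12(\alpha^2-\xi^2)X+(I_\alpha+I_\beta-\alpha\xi)Y\Big),\\
\mathsf Q&=Y+\varepsilon(\xi X-\beta Y)+\varepsilon^2\Big((I_\alpha+I_\beta-\beta\xi)X+\tfrac12(\beta^2-\xi^2)Y\Big),\\
\mathsf Z&=W+\varepsilon(\gamma XY-\xi X^2)+\varepsilon^2\Big((\gamma\xi-I_\gamma)(X^2-Y^2)-2I_\alpha X^2+KXY\Big).
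\end{aligned}\tag{6.1}$$
Differentiation shows that the right sides satisfy (3.7) modulo $\varepsilon^3$, with $\varepsilon$ in place of $n$. It remains to check their constant terms.

The functions $\xi,I_\alpha,I_\beta,I_\gamma$ are odd in $s$, because $s\mapsto-s$ sends $w$ to $1/w$. So their constant terms vanish, as do those of $\gamma$ and $K$. Finally, $\operatorname{CT}\alpha=\operatorname{CT}\beta=-\log4$. The right sides thus have constant terms $c(\varepsilon)X$, $c(\varepsilon)^{-1}Y$ and $W$ modulo $\varepsilon^3$. This proves (6.1).

### 6.2. Evaluation at $t=-3$

Let $s_0^2=-3$. Theorem 8 applies for every $p\ge5$, with $\eta=\chi$. At $s=s_0$, the function $w$ takes the value $\omega=(-1-s_0)/2$, a primitive cube root of unity. At this point
$$\xi=\alpha=\gamma=0,\qquad\beta=-\log3 .$$
Put $\ell=\operatorname{Li}_2(\omega)$. The inversion and duplication formulas give $\operatorname{Li}_2(\omega^2)=-\ell$, $\operatorname{Li}_2(-\omega)=-\frac32\ell$ and $\operatorname{Li}_2(-\omega^2)=\frac32\ell$. Hence
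$$I_\alpha=-3\ell,\qquad I_\beta=2\ell,\qquad I_\gamma=\tfrac92\ell .$$

Next we show that $K(s_0)=\operatorname{Li}_2(-3)-2\operatorname{Li}_2(3)$ vanishes. The function $L(v)=\operatorname{Li}_2(v)+\frac12\log v\log(1-v)$ satisfies $L(1-v)=-L(v)$, $L(v^2)=2L(v)+2L(-v)$ and $L(-1)=0$. Therefore
$$L(-3)=-L(4)=-2L(2)-2L(-2)=2L(-1)+2L(3)=2L(3).$$
The logarithmic terms in $L(-3)$ and $2L(3)$ both equal $\log2\,\log3$. So $K(s_0)=0$.

Write $3^\varepsilon$ for the formal series $e^{\varepsilon\log3}$. At $s_0$, formula (6.1) becomes
$$\mathsf P=X-\varepsilon^2\ell Y,\qquad\mathsf Q=3^\varepsilon Y-\varepsilon^2\ell X,\qquad\mathsf Z=W+\tfrac32\varepsilon^2\ell(X^2+3Y^2)\pmod{\varepsilon^3}.\tag{6.2}$$
At $\chi s_0$ the same formulas hold with $\chi\ell$ in place of $\ell$.

Let $P,Q,Z$ be the values of $P_n,Q_n,Z_n$ at $s_0$. Their values at $\chi s_0$ are $P,\chi Q,\chi Z$. Applying $\Pi(\varepsilon,\chi s_0)^{-1}$ to $V_n(\chi s_0)$ gives, modulo $\varepsilon^3$,
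$$X=P+\varepsilon^2\ell Q,\qquad Y=\chi(3^{-\varepsilon}Q+\varepsilon^2\ell P),\qquad W=\chi Z-\tfrac32\chi\varepsilon^2\ell(P^2+3Q^2).$$
Substituting these into (6.2), with $p\varepsilon$ in place of $\varepsilon$ there, computes $\Lambda(\varepsilon)V_n(\chi s_0)$ modulo $\varepsilon^3$.

Both $\Lambda(\varepsilon)$ and $3^{(p-1)\varepsilon}$ are admissible. So Theorem 8 and (4.1) give, modulo $N^3\mathbb Z_p[s_0]$,
$$\begin{aligned}
P_N(s_0)&\equiv P-\chi N^2\ell^*Q,\\
Q_N(s_0)&\equiv\chi3^{N-n}Q-N^2\ell^*P,\\
Z_N(s_0)&\equiv\chi Z+\tfrac32N^2\ell^*(P^2+3Q^2),
\end{aligned}\tag{6.3}$$
where $\ell^*=(1-\chi p^{-2})\ell=\operatorname{Li}_2^*(\omega)$.

### 6.3. The constant

Let $q=p^j$, and let $\sum'$ run over $0<k<q$ with $p\nmid k$. The function
$$\operatorname{Li}_2^*(v)-\frac1{1-v^q}{\sum}'\,\frac{v^k}{k^2}$$
is analytic on the affinoid $|v|\le1$, $|v-1|=1$. Its Taylor coefficients at $0$ are divisible by $q$. Since $\mathbb F_p[v,(1-v)^{-1}]$ embeds in $\mathbb F_p[[v]]$, all its values on the affinoid are divisible by $q$.

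Take $v=\omega$ and use $1/(1-\omega^q)=(1-\omega^{-q})/3$. Replacing $k$ by $q-k$ in the terms containing $\omega^{k-q}$, we get
$$\ell^*\equiv\frac13{\sum}'\,\frac{\omega^k-\omega^{k-q}}{k^2}\equiv\frac13{\sum}'\,\frac{\omega^k-\omega^{-k}}{k^2}=-\frac{s_0}3{\sum}'\left(\frac k3\right)\frac1{k^2}\pmod q .$$
So the limit $\lambda$ exists, it is congruent to the $j$-th sum modulo $p^j$, and $\ell^*=-s_0\lambda/3$.

Insert this value and (3.1) into (6.3). Since $s_0$ is a unit with $s_0^2=-3$, and $N\equiv n\pmod2$, we obtain exactly the three congruences of Theorem 3. By §2, Theorem 1 follows.

For Corollary 2 we still need $\lambda\equiv B/6\pmod p$. The polynomial $B_{p-2}(x)$ has $p$-integral coefficients, and its values at $0,\frac13,\frac23$ are $0,B,-B$. Telescoping with $B_{p-2}(x+1)-B_{p-2}(x)=(p-2)x^{p-3}$ gives
$$\lambda\equiv\sum_{k=0}^{p-1}\left(\frac k3\right)k^{p-3}=\frac{3^{p-3}}{p-2}\Bigg(\sum_{k=p}^{p+2}-\sum_{k=0}^{2}\Bigg)\left(\frac k3\right)B_{p-2}\Big(\frac k3\Big)\equiv-\frac1{18}(-B-2B)=\frac B6\pmod p .$$
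This completes the proofs of Theorem 1, Corollary 2 and Theorem 3. ∎
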